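\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ndR}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{Weyl groupoids with a given number of objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the classification of finite Weyl groupoids with at most three
objects to an arbitrary number $n$ of objects. The number of exceptional
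cases is finite for every $n$. It is given by a closed formula in Catalan
numbers for all $n\le x$ outside a set whose size has order exactly
$\sqrt{x}$. The largest deviation from this formula for $n\le x$ is
$2^{(1/4+o(1))(\log x/\log\log x)^2}$. For $n\ge 3$ the largest rank of an
exceptional case is $n-1$.

Key words: Cartan scheme, root system, subgroup enumeration, triangulation,
Weyl groupoid
\end{abstract}

\maketitle

\section{Introduction}

Weyl groupoids are the symmetry objects of the generalized root systems of
Heckenberger and Yamane \cite{HY}. We call the Weyl groupoid of a finite
irreducible connected root system \textit{exceptional} if it is not
standard, that is, if its Cartan matrices are not all equal. Let $E(n)$ be
the number of exceptional Weyl groupoids with exactly $n$ objects, up to
equivalence of Cartan schemes. Cuntz and Heckenberger
\cite[Thm.\,1.1]{CH09a} proved that $E(1)+E(2)+E(3)=9$, and they raised the
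question whether $E(n)$ is always finite.

Later the same authors classified the \textit{simply connected} finite Weyl
groupoids. In rank two these correspond to triangulations of polygons
\cite{CH09b,CH11}. In higher rank there are some infinite series and $74$
sporadic cases \cite{CH12,CH15}. A classification by the number of objects
involves all quotients of these groupoids. This is a problem on subgroups,
which is pointed out in \cite[Rem.\,1.2]{CH15} but not treated there. The
mere finiteness of $E(n)$ follows quickly from the cited results. Our aim is
to determine $E(n)$.

Let $t_k=\frac1k\binom{2k-2}{k-1}$ for $k\in\ndN$, and let $t_k=0$ for
$k\notin\ndN$. Put $T(2)=0$ and
\[
 T(m)=\frac{t_{m-1}}{2m}+\frac{t_{m/2}}4+\frac{t_{\lfloor m/2\rfloor}}2
 +\frac{t_{m/3}}3\qquad\text{for $m\ge3$.}
\]
For $n\ge3$ define
\begin{align*}
 F(n)&=\begin{cases}
 3t_n+t_{(n-1)/2}&\text{if $n$ is odd,}\\
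 4t_n+\frac12(13t_{n/2}+t_{n/4})+T(n)+T(n/2)&\text{if $n$ is even,}
 \end{cases}\\
 \lambda(n)&=\begin{cases}
 2&\text{if $n$ is odd,}\\
 7&\text{if $n\equiv2\pmod4$,}\\
 6&\text{if $n\equiv4\pmod8$,}\\
 5&\text{if $n\equiv0\pmod8$.}
 \end{cases}
\end{align*}
Our main result is the following.

\begin{theor}\label{th:main}
The number $E(n)$ is finite for all $n$. For $n>20$ write
\[ E(n)=F(n)+\lambda(n)+\delta(n). \]
Then $\delta(n)\ge0$, and the following hold as $x\to\infty$.
\begin{enumerate}
\item The number of $n\le x$ with $\delta(n)\ne0$ lies between two positive
constant multiples of $\sqrt x$.
\item $\max_{n\le x}\delta(n)=2^{(1/4+o(1))(\log x/\log\log x)^2}$.
\end{enumerate}
In particular, $E(n)\sim3t_n$ for odd $n$ and $E(n)\sim4t_n$ for even $n$.
\end{theor}

The $F(n)+\lambda(n)$ groupoids are described explicitly, so for almost all
$n$ we obtain the complete list. For the remaining $n$ we have no closed
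formula. There $E(n)$ is expressed by numbers of conjugacy classes of
subgroups, see Eq.~\eqref{eq:exact}.

The next theorem uses in addition the published invariants of the sporadic
cases. Thm.~\ref{th:main} does not depend on these data.

\begin{theor}\label{th:explicit}
\begin{enumerate}
\item For $n\ge3$ the largest rank of an exceptional Weyl groupoid with $n$
objects is $n-1$. For $n\ge5$ it is attained by exactly one groupoid,
except for $n\in\{6,7,8\}$, where it is attained by exactly two.
\item For $n=2,3,\ldots,9$ the values of $E(n)$ are
\[ 4,\quad 5,\quad 32,\quad 47,\quad 186,\quad 404,\quad 1779,\quad 4299.\]
\item If $n>20$ has a prime divisor $p\ge19$ with $p^2\ge8n$, then
$\delta(n)=0$. Thus $E(p)=3t_p+t_{(p-1)/2}+2$ for all primes $p>20$.
\end{enumerate}
\end{theor}

Besides the classification in \cite{CH15}, which is computer assisted, the
main tool is Thm.~\ref{th:subgroups}. It bounds the number of subgroups of
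index at most $x$ in the Weyl group of type $B_r$, uniformly in $r$. Its
proof reduces this problem to the theorem of Roney-Dougal and Tracey
\cite{RT} on the number of all subgroups of a symmetric group, and it relies
on the classification of finite simple groups. The use of solvable subgroups
in such counts goes back to Aschbacher and Guralnick \cite{AG} and to Pyber
\cite{Py}. The scale $\log x/\log\log x$ also occurs in Sabatini's bound for
abelian sections of symmetric groups \cite{Sa}.

Throughout, $\ndN=\{1,2,\ldots\}$ and $L=\log x/\log\log x$. Note that
$L\log L\sim\log x$.

\section{Root sets, their symmetries, and their quotients}

We use the terminology of \cite[Sect.\,2]{CH09a}. A Cartan scheme $\cC$
consists of a finite set $I$, a set $A$ of objects, maps $\rho_i:A\to A$
with $\rho_i^2=\mathrm{id}$, and generalized Cartan matrices
$(c^a_{ij})_{i,j\in I}$ with $c^a_{ij}=c^{\rho_i(a)}_{ij}$. Its Weyl groupoid
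is generated by the maps $\sigma_i^a\in\Hom(a,\rho_i(a))$, given on the
standard basis of $\ndZ^I$ by $\sigma_i^a(\al_j)=\al_j-c^a_{ij}\al_i$.
Two Cartan schemes are equivalent if they agree after renaming the elements
of $I$ and $A$. A finite root system $(R^a)_{a\in A}$ of type $\cC$ is
determined by $\cC$, and all its roots are real \cite[Prop.\,2.12]{CH09a}.

A \textit{root set} is a set $R=R^a$ belonging to a finite connected root
system. An isomorphism $R\to R'$ is a linear isomorphism which maps $R$ onto
$R'$. Let $\Sigma(R)$ be the group of all automorphisms of $R$. A
\textit{base} of $R$ is a basis of $\ndZ^I$ contained in $R$, with respect
to which each root has only nonnegative or only nonpositive coordinates. We
need the following known facts.
\begin{enumerate}
\item[(F1)] For $i\ne j$ one has
$-c^a_{ij}=\max\{k\mid\al_j+k\al_i\in R^a\}$ \cite[Cor.\,2.9]{CH12}.
\item[(F2)] The map $w\mapsto\{w(\al_i)\mid i\in I\}$ is a bijection from
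the morphisms with target $a$ to the bases of $R^a$, see
\cite[Cor.\,2.5]{CH12} and \cite[Lemma\,8(iii)]{HY}. The bases correspond
to the chambers of the hyperplane arrangement defined by $R^a$ \cite{Cu}.
\end{enumerate}

Let $\cB(R)$ be the set of morphisms with target $a$. By (F2) we may regard
it as a subset of $\Aut(\ndZ^I)$. If $w\in\cB(R)$ has source $b$, put
$\rho_i(w)=w\sigma_i^b$. Since $R^b=w^{-1}R$, (F1) shows that $\rho_i(w)$ is
determined by $w$ and $R$. Hence $\cB(R)$, being the orbit of the identity
under the maps $\rho_i$, depends only on $R$.

Let $g:R\to R'$ be an isomorphism. By (F2) there is a unique bijection
$\tau=\tau_g:I\to I'$, viewed as a linear map, with $g\tau^{-1}\in\cB(R')$.
By (F1) and induction on the length of $w\in\cB(R)$ we get
\begin{equation}\label{eq:transport}
 gw\tau^{-1}\in\cB(R'),\qquad
 \rho_{\tau(i)}(gw\tau^{-1})=g\rho_i(w)\tau^{-1}.
\end{equation}
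Thus $g\mapsto\tau_g$ is a homomorphism $\Sigma(R)\to\Sym(I)$. Its kernel
$G(R)=\Sigma(R)\cap\cB(R)$ is called the automorphism group of the Cartan
scheme in \cite{CH15}. It acts freely on $\cB(R)$, and hence on the
chambers. Put
\[ N(R)=|\cB(R)|/|G(R)|. \]
For a subgroup $H\le G(R)$ let $\cC(R,H)$ have the objects $Hw$, where
$w\in\cB(R)$, the maps $\rho_i(Hw)=H\rho_i(w)$, and at $Hw$ the Cartan
matrix given by (F1) for $w^{-1}R$.

The next statement is the covering theory of \cite[Sect.\,3]{CH09b}, with
permutations of $I$ taken into account.

\begin{propo}\label{pr:pairs}
\begin{enumerate}
\item $\cC(R,H)$ is a connected Cartan scheme with a finite root system and
with $N(R)\,[G(R):H]$ objects.
\item Every connected Cartan scheme with a finite root system is equivalent
to some $\cC(R,H)$.
\item $\cC(R,H)$ and $\cC(R',H')$ are equivalent if and only if there is an
isomorphism $g:R\to R'$ with $gHg^{-1}=H'$.
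\end{enumerate}
\end{propo}

\begin{proof}
To (1). Take $w^{-1}R$ as the set of roots at $Hw$. The axioms of
\cite[Defs.\,2.1,\,2.2]{CH09a} other than (R4) are inherited from the root
system defining $R$. Axiom (R4) follows from the Coxeter relations
\cite[Thm.\,1]{HY}. By construction, the group of morphisms from $Hw$ to
itself is $w^{-1}Hw$.

To (2). Take $R=R^a$ and $H=\Hom(a,a)$. Two elements of $\cB(R)$ have the
same source if and only if they lie in the same $H$-orbit.

To (3). Given $g$, the map $Hw\mapsto H'gw\tau_g^{-1}$ is an equivalence by
Eq.~\eqref{eq:transport}. Conversely, suppose that an equivalence acts on
the indices by $\tau$ and maps the object $H$ to $H'w'$. Then
$\tau R=w'^{-1}R'$ and $\tau H\tau^{-1}=w'^{-1}H'w'$. Take $g=w'\tau$.
\end{proof}

By \cite[Thm.\,3.3]{CH09a}, $\cC(R,H)$ is standard if and only if $R$ is the
root system of a Weyl group, and then $G(R)$ is this Weyl group. So being
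standard is a property of $R$. The same holds for irreducibility.

\begin{lemma}\label{le:refl}
Let $g\in\Sigma(R)$ be a reflection with $g(\beta)=-\beta$ for some
$\beta\in R$. Then $g\in G(R)$.
\end{lemma}

\begin{proof}
Choose $w\in\cB(R)$ and $i\in I$ with $w(\al_i)=\beta$. Both $gw$ and
$\rho_i(w)$ map $\al_i$ to $-\beta$, and both agree with $w$ modulo
$\ndR\beta$. Hence their bases define the same positive roots, and so they
coincide. Reduction modulo $\ndR\beta$ shows that they are indexed in the
same way. Thus $gw\in\cB(R)$, and $\tau_g=\mathrm{id}$ by
Eq.~\eqref{eq:transport} and (F2).
\end{proof}

\section{Groups of signed permutations}

Let $\ep_1,\ldots,\ep_r$ be the standard basis of $\ndR^r$, and let $W_r$ be
the group of signed permutation matrices. Its action on the vectors
$\pm\ep_i$ embeds it into $\Sym(2r)$. For $\Delta\subset\{1,\ldots,r\}$ let
$W(\Delta)$ be the subgroup fixing all $\ep_i$ with $i\notin\Delta$. If
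$|\Delta|\ge2$, its commutator subgroup $W(\Delta)'$ has index $4$, and is
generated by $\Alt(\Delta)$ and the changes of two signs. We write $\bar H$
for the image of $H\le W_r$ in $\Sym(r)$.

\begin{lemma}\label{le:parts}
Let $H\le W_r$ have index at most $x$, where $x\ge2$. Then there is a
partition of $\{1,\ldots,r\}$ into sets $\Delta_1,\ldots,\Delta_l$ of sizes
$m_1\ge\cdots\ge m_l$, which are permuted by $H$, such that the following
hold.
\begin{enumerate}
\item $r!/(m_1!\cdots m_l!)\le x^7$.
\item Let $m_j\ge5$, and let $P_j\le W(\Delta_j)$ be the group induced by
the stabilizer of $\Delta_j$ in $H$. Then there is a subgroup
$N_j\le H\cap W(\Delta_j)$ with $[P_j:N_j]\le4$, which either equals
$W(\Delta_j)'$ or is conjugate in $W(\Delta_j)$ to $\Alt(\Delta_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the $\Delta_j$ be the orbits of the normal subgroup of $\bar H$
generated by all $3$-cycles in $\bar H$. Like any group generated by
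$3$-cycles, this subgroup is the product of the alternating groups on its
orbits.

To (1). We use Bochert's argument, cf.\ \cite[Sect.\,3.3]{DM}. Let $\Omega$
contain one point of each $\Delta_j$. Then $K=\bar H\cap\Sym(\Omega)$ has
index at most $x$ in $\Sym(\Omega)$ and contains no $3$-cycle. Choose
$U\subset\Omega$ of maximal size $u$ with $K\cap\Sym(U)=1$. Then $u!\le x$.

Suppose that $u<l/2$. Then some $g\in K\cap\Sym(\Omega\setminus U)$ moves a
point $i$, and some $h\in K\cap\Sym(U\cup\{i\})$ moves $i$ as well. The
supports of $g$ and $h$ meet in one point, so $[g,h]$ is a $3$-cycle, a
contradiction. Hence $l!\le(2u)!\le4^u(u!)^2\le4x^4\le x^6$. The claim now
follows from $r!/x\le|\bar H|\le l!\,m_1!\cdots m_l!$.

To (2). We may assume that $\Delta=\Delta_j=\{1,\ldots,m\}$. If $h\in H$
lifts a $3$-cycle with support $\Gamma\subset\Delta$, then $h^4$ is a lift
of order three of the same cycle, and $h^4\in W(\Gamma)$. Thus the normal
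subgroup $H\cap W(\Delta)$ of $P_j$ contains such a lift of each $3$-cycle
on $\Delta$.

Suppose that $P_j$ contains a diagonal matrix which is not scalar on
$\Delta$. Its commutator with a suitable lift is a change of two signs, and
lies in $H\cap W(\Delta)$. By conjugation this group contains all changes of
two signs. The lifts have order three, and so lie in $W(\Delta)'$. It
follows that $W(\Delta)'\le H$, and we take $N_j=W(\Delta)'$.

Otherwise $|P_j|\le2\,m!$, and $H\cap W(\Gamma)$ embeds into $\Sym(\Gamma)$
for all $\Gamma\subsetneq\Delta$. For $3\le i\le m$ let $g_i$ be the above
lift of $(1\,2\,i)$. Since $m\ge5$, we have
$\langle g_i,g_k\rangle\cong\Alt(4)$ for $i\ne k$. The stabilizer of
$\ndR\ep_1$ in this group has order three, and therefore it fixes $\ep_1$.
Thus $g_i\ep_1=g_k\ep_1$. After changing the signs of some of
$\ep_2,\ldots,\ep_m$, all $g_i$ are permutation matrices. They generate
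$\Alt(\Delta)$, which we take as $N_j$.
\end{proof}

We will use the following results on permutation groups of degree $d\ge2$.
\begin{enumerate}
\item[(P1)] $\Sym(d)$ has at most $2^{d^2/16+O(d^{3/2})}$ subgroups
\cite[Thm.\,1]{RT}.
\item[(P2)] A transitive group of degree $d$ is generated by
$O(d/\sqrt{\log d})$ elements \cite{LMM}.
\item[(P3)] $\Sym(d)$ has $2^{O(d)}$ conjugacy classes of maximal solvable
subgroups \cite{Py}. By a theorem of Dixon, each of these groups has order
at most $24^{(d-1)/3}$, see \cite[Sect.\,5.8]{DM}.
\end{enumerate}
We also use that a nonabelian finite simple group is generated by two
elements, has order divisible by $4$, and has a solvable outer automorphism
group.

\begin{lemma}\label{le:gen}
If all orbits of $K\le\Sym(d)$ have length at least $m\ge2$, then $K$ is
generated by $O(d/\sqrt{\log m})$ elements.
\end{lemma}

\begin{proof}
Let $Q$ be transitive of degree $k\ge m$, and let $M$ be normal in $Q$. The
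group $\{(g,g')\in Q\times Q\mid g^{-1}g'\in M\}$ has index two in a
transitive group of degree $2k$, obtained by adjoining the interchange of
the two factors. By (P2) it is generated by $O(k/\sqrt{\log m})$ pairs
$(g_i,g_i')$. Then $M$ is the normal closure in $Q$ of the elements
$g_i^{-1}g_i'$.

Now let $Q$ be the group induced by $K$ on one orbit, and let $M$ be the
kernel of the action of $K$ on the other orbits. Then $K$ is generated by
lifts of generators of $K/M$, lifts of generators of $Q$, and elements whose
normal closure in $Q$ is $M$. Induction on the number of orbits gives the
claim.
\end{proof}

\begin{lemma}\label{le:fact}
Every $K\le\Sym(d)$ is a product $K=XS$ of two subgroups, where $S$ is
solvable and $X$ is generated by $O(\log^2d)$ elements.
\end{lemma}

\begin{proof}
\textit{Step 1. There is a normal series $1=K_0\le\cdots\le K_l=K$ in which
at most $\log_2d$ factors are products of fewer than $d/2$ nonabelian simple
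groups, and the other factors are solvable.}

Let $Q$ be the solvable radical of $K$, and assume that $Q\ne K$. The socle
$M/Q$ of $K/Q$ is a product of $k$ nonabelian simple groups. Since $4^k$
divides $d!$, we have $k<d/2$. Let $M^*$ be the kernel of the action of $K$
on the set of these factors. Then $M^*/M$ embeds into the product of their
outer automorphism groups, so it is solvable. Now apply induction to
$K/M^*\le\Sym(k)$.

We say that $Y\le K$ \textit{covers} $K_i/K_{i-1}$ if
$(Y\cap K_i)K_{i-1}=K_i$.

\textit{Step 2. Some subgroup $X$ with $O(\log^2d)$ generators covers all
nonsolvable factors.}

Consider a product of nonabelian simple groups $Q_i=\langle a_i,b_i\rangle$,
where $1\le i\le k$. Let $J$ run through the $O(\log2k)$ sets of indices
having a prescribed binary digit in a prescribed position. Put
$U_J=\langle\prod_{i\in J}a_i,\prod_{i\in J}b_i\rangle$. For fixed $i$, the
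iterated commutator of the groups $U_J$ with $i\in J$ is contained in $Q_i$
and projects onto $Q_i$. So the $U_J$ generate the product. Let $X$ be
generated by lifts of these generators for all nonsolvable factors.

\textit{Step 3. Some solvable subgroup $S$ covers all solvable factors.}

By induction on $l$ there is such a subgroup $S^*/K_1$ of $K/K_1$. If $K_1$
is solvable, take $S=S^*$. Otherwise take $S$ minimal with $SK_1=S^*$. Then
$S\cap K_1$ lies in the Frattini subgroup of $S$, and hence $S$ is solvable.
Above $K_1$ it covers the same factors as $S^*$.

Each factor is covered by $X$ or by $S$. Induction on $i$ now gives
$K_i=(X\cap K_i)(S\cap K_i)$.
\end{proof}

\begin{theor}\label{th:subgroups}
As $x\to\infty$, the number of subgroups of index at most $x$ in $W_r$ is at
most $2^{(1/4+o(1))L^2}$, uniformly in $r\le x$.
\end{theor}

\begin{proof}
Let $H\le W_r$ have index at most $x$.

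\textit{Step 1. The bound holds for $r\le cL$, where $c$ is any constant.}

Let $\Gamma$ be the union of the orbits of $\bar H$ of length at most
$\log L$, and let $k=|\Gamma|$. The group $\bar H\cap\Sym(\Gamma)$ has order
at most $(\log L)^k$ and index at most $x$ in $\Sym(\Gamma)$. Thus
$k!\le x(\log L)^k$, which gives $k\le(1+o(1))L$. By (P1) there are at most
$2^{(1/4+o(1))L^2}$ possibilities for $\Gamma$ and $M=H\cap W(\Gamma)$.

The group $H/M$ acts faithfully on the vectors $\pm\ep_i$ with
$i\notin\Gamma$, and its orbits are longer than $\log L$. By
Lemma~\ref{le:gen} it is generated by $f=O(L/\sqrt{\log\log L})$ elements.
Write $H=XS$ as in Lemma~\ref{le:fact}, and factor lifts of these generators
accordingly. We obtain
\[ H=\langle M,X,s_1,\ldots,s_f\rangle, \]
where $s_1,\ldots,s_f$ lie in a common maximal solvable subgroup of
$\Sym(2r)$. There are $2^{O(L\log^3L)}$ choices for $X$. By (P3) there are
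$2^{O(L\log L)}$ choices for the maximal solvable subgroup, and then
$2^{O(Lf)}$ choices for the $s_i$. All three numbers are $2^{o(L^2)}$.

\textit{Step 2. The bound holds for all $r\le x$.}

Apply Lemma~\ref{le:parts}. Put $\mu=\lceil\sqrt L\,\rceil$, where we may
assume that $\mu\ge5$. Let $\Delta_1,\ldots,\Delta_q$ be the parts of size
at least $\mu$. Let $\Gamma$ be the union of the other parts, and
$k=|\Gamma|$. A multinomial coefficient does not grow if parts are shrunk or
omitted. Hence
\[
 (q!)^\mu\le\frac{(q\mu)!}{(\mu!)^q}\le x^7,\qquad \frac{k!}{\mu^k}\le x^7.
\]
Therefore $q=O(\sqrt L\log L)$ and $k=O(L)$. Put
\[ H_0=(H\cap W(\Gamma))\times N_1\times\cdots\times N_q. \]
Up to conjugacy in $W_r$, this group is determined by $q$, the sizes
$m_1,\ldots,m_q$, the types of the $N_j$, and $H\cap W(\Gamma)$. The first
three data admit $x^{O(\sqrt L\log L)}=2^{o(L^2)}$ choices. The last group
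has index at most $x$ in $W(\Gamma)$, so Step~1 applies to it.

The group $H\cap W(\Gamma)$ is the kernel of the action of $H$ on the
coordinates outside $\Gamma$. The image of this action has order at most
$q!\,|P_1|\cdots|P_q|$. So $[H:H_0]\le4^qq!\le2^e$ for an integer
$e=O(\sqrt L\log^2L)$. In particular $[W_r:H_0]\le x^2$ for large $x$, and
$H$ is generated by $H_0$ and $e$ cosets of $H_0$. Given $H_0$, this leaves
at most $x^{2e}=2^{o(L^2)}$ choices for $H$. Finally, $H$ has at most $x$
conjugates.
\end{proof}

\section{Root systems of rank two with $n$ objects}

Cartan schemes of rank one are standard. Let $R$ be an irreducible root set
of rank two with $m\ge3$ positive roots. The object change diagram of
$\cC(R,1)$ is a cycle with $2m$ edges, labelled alternately by the two
elements of $I$. Number the edges consecutively by $\ndZ/2m\ndZ$. If the
edge $k$ has label $i$ and contains the object $a$, put $c_k=-c^a_{ij}$,
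where $j\ne i$.

By \cite[Sect.\,6]{CH09b} and \cite{CH11}, cf.\ also \cite{CC}, one has
$c_{k+m}=c_k$, and there is a unique triangulation of the regular $m$-gon
with vertex set $\ndZ/m\ndZ$ which has $c_k$ triangles at each vertex $k$.
Every triangulation arises in this way. Since the Cartan matrices determine
the roots, isomorphisms of root sets correspond to the maps
$k\mapsto\pm k+j$ of $\ndZ/2m\ndZ$ which respect the numbers $c_k$. The group
$G(R)$ consists of the automorphisms with $j$ even.

We recall some elementary facts on symmetric triangulations, cf.\
\cite{MM}. A \textit{$k$-cap} is a triangulated $(k+1)$-gon with a
distinguished side.
\begin{enumerate}
\item[(T1)] There are $t_k$ different $k$-caps. For $k\ge2$ exactly
$t_{k/2}$ of them are symmetric, since in a symmetric cap the triangle on
the distinguished side is isosceles. Up to reflection there are
$u_k=(t_k+t_{k/2})/2$ caps.
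\item[(T2)] A triangulation invariant under a rotation of order $d>1$ has a
central diameter and $d=2$, or a central equilateral triangle and $d=3$. It
is determined by this central piece and one $(m/d)$-cap.
\item[(T3)] The number of triangulations invariant under $k\mapsto-k$ is
$t_{(m-1)/2}$ for odd $m$, and $2t_{m/2}$ for even $m$.
\end{enumerate}
For odd $m$, (T3) follows from (T1). For even $m$, either the axis belongs
to the triangulation or exactly one diagonal crosses it. Flipping this
diagonal is a bijection between the two kinds. By (T1)--(T3) and Burnside's
lemma, $T(m)$ is the number of triangulations of the $m$-gon up to rotations
and reflections. This is the formula of \cite{MM}.

\begin{theor}\label{th:rank2}
For $n\ge3$ there are exactly $F(n)$ finite irreducible connected root
systems of rank two with $n$ objects, up to equivalence. The number of
standard ones among them is $2,4,4,1,1$ for $n=3,4,6,8,12$, respectively,
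and is zero otherwise.
\end{theor}

\begin{proof}
We count pairs $(R,H)$ as in Prop.~\ref{pr:pairs}. The rotations in $H$ form
a cyclic subgroup of $\Aut(\ndZ^2)$, so their number $h$ belongs to
$\{1,2,3,4,6\}$.

\textit{Case 1: $H$ consists of rotations.} Then $n$ is even, $m=hn/2$, and
$H$ is generated by $k\mapsto k+n$. We have to count the $H$-invariant
triangulations up to all symmetries of the polygon. For $h=1,2$ there is no
condition, and we get $T(n/2)$ and $T(n)$. For $h=3,4,6$ the group $H$ acts
on the polygon with order $3,2,3$, respectively. By (T1) and (T2) we get
$u_{n/2}$, $u_n$, and $u_n$.

\textit{Case 2: $H$ contains a reflection.} Then $m=hn$. After renumbering,
$H$ is generated by $k\mapsto-k$ and $k\mapsto k+2n$. The normalizer of $H$
among the maps $k\mapsto\pm k+j$ is generated by $H$ and $\nu:k\mapsto k+n$.
So we have to count the $H$-invariant triangulations up to $\nu$.

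If $h=1$, then $\nu$ acts trivially on the polygon. By (T3) we get
$t_{(n-1)/2}$ for odd $n$ and $2t_{n/2}$ for even $n$.

If $h=2$, there are $2t_n$ invariant triangulations, and $\nu$ is the
half-turn. It commutes with the flip used for (T3). It fixes a triangulation
containing the axis if and only if the cap is symmetric. So $\nu$ has
$2t_{n/2}$ fixed points and $t_n+t_{n/2}$ orbits.

If $h=3$, then $\nu$ fixes all invariant triangulations. The central
triangle is $\{a,a+n,a+2n\}$ with $2a\equiv0\pmod n$, and the $n$-cap is
symmetric. We get $2t_{n/2}$, which is zero for odd $n$.

If $h=4$ or $h=6$, then the central piece has the vertices $a+2n\ndZ$ with
$a\in\{0,n\}$, and the $2n$-cap is symmetric. The two values of $a$ are
interchanged by $\nu$. We get $t_n$ in both cases.

The sum of all contributions is $F(n)$. The standard root systems correspond
to the conjugacy classes of subgroups of index $n$ in the Weyl groups of
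type $A_2$, $B_2$, and $G_2$. The classes of index at least three have the
indices $3,6$ for $A_2$, the indices $4,4,4,8$ for $B_2$, and the indices
$3,4,6,6,6,12$ for $G_2$.
\end{proof}

\begin{remar}
The value $F(3)=7$, with two standard cases, agrees with
\cite[Thm.\,6.1]{CH09a}.
\end{remar}

\section{Root systems of higher rank with $n$ objects}

For $r\ge3$ and $1\le s\le r-1$ let
\[
 R_{r,s}=\{\pm\ep_i\pm\ep_j\mid1\le i<j\le r\}\cup
 \{\pm2\ep_i\mid1\le i\le s\}.
\]

\begin{theor}[{\cite[Thm.\,1.1]{CH15}, see also \cite[Sect.\,4.2]{CM}}]
\label{th:CH}
Up to isomorphism, the non-standard irreducible root sets of rank at least
three are the sets $R_{r,s}$ and $70$ sporadic sets of rank at most $8$.
These are pairwise non-isomorphic.
\end{theor}

The numbers in the next lemma are known from \cite[Sect.\,3]{CH15}. We
include a proof, since we also need the groups.

\begin{lemma}\label{le:series}
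Let $R=R_{r,s}$. Then $G(R)$ is the reflection subgroup of type
$B_s\times D_{r-s}$ of $W_s\times W_{r-s}$, and
\[
 |\cB(R)|=2^{r-1}(r-1)!\,(r+s),\qquad N(R)=\binom rs+\binom{r-1}{s-1}.
\]
If $(r,s)\ne(3,1)$, then $\Sigma(R)=W_s\times W_{r-s}$. If $(r,s)=(3,1)$,
then in suitable coordinates $\Sigma(R)=W_3$, and $G(R)$ is its diagonal
subgroup.
\end{lemma}

\begin{proof}
The chambers of $R$ arise from the $2^rr!$ chambers of $W_r$ by gluing in
pairs those in which the coordinate of least absolute value has an index
greater than $s$. This gives $|\cB(R)|$. By Lemma~\ref{le:refl}, $G(R)$
contains the stated reflection group, which has index two in
$W_s\times W_{r-s}$.

We count the decompositions of a root into an unordered sum of two roots.
The long roots $\pm2\ep_i$ have $r-1$ of them. The roots $\pm\ep_i\pm\ep_j$
have $2(r-2)+|\{i,j\}\cap\{1,\ldots,s\}|$.

If $(r,s)\ne(3,1)$, the second number is always larger. Hence each
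$g\in\Sigma(R)$ permutes the long roots. Applying $g$ to
$2\ep_1=(\ep_1+\ep_j)+(\ep_1-\ep_j)$ shows that $g$ is a signed permutation.
Thus $\Sigma(R)=W_s\times W_{r-s}$. The change of the sign of $\ep_r$ fixes a
chamber, and so it is not in $G(R)$. This determines $G(R)$.

If $(r,s)=(3,1)$, put $f_1=\ep_1$ and $f_{2},f_3=(\ep_2\pm\ep_3)/2$. The
roots $\pm2f_i$ have two decompositions, and the remaining roots
$\pm f_1\pm f_2\pm f_3$ have three. So $\Sigma(R)=W_3$ in these coordinates.
The normal subgroup $G(R)$ contains the diagonal matrices, and its order
divides $|\cB(R)|=32$. Since $\Sym(3)$ has no normal subgroup of order two,
the claim follows.
\end{proof}

In particular,
\begin{equation}\label{eq:N}
\begin{gathered}
 N(R_{r,1})=r+1,\qquad N(R_{r,r-1})=2r-1,\\
 N(R_{r,s})\ge N(R_{r,2})=\tfrac12(r-1)(r+2)\quad\text{if $2\le s\le r-2$.}
\end{gathered}
\end{equation}
Let $E_2(n)$ and $E_{\ge3}(n)$ be the contributions to $E(n)$ of rank two
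and of higher rank. Let $a_R(k)$ be the number of $\Sigma(R)$-conjugacy
classes of subgroups of index $k$ in $G(R)$. By Prop.~\ref{pr:pairs},
\begin{equation}\label{eq:exact}
 E_{\ge3}(n)=\sum_{R\,:\,N(R)\mid n}a_R\big(n/N(R)\big),
\end{equation}
where $R$ runs through the sets in Thm.~\ref{th:CH}. By Eq.~\eqref{eq:N}
this sum is finite.

\begin{defin}
A pair $(R_{r,s},H)$ is \textit{generic} if $r\ge4$, $s\in\{1,r-1\}$, and
$W(\Delta)'\le H$. Here $\Delta$ is the larger of the sets $\{1,\ldots,s\}$
and $\{s+1,\ldots,r\}$.
\end{defin}

\begin{lemma}\label{le:generic}
For $n>20$ there are exactly $\lambda(n)$ inequivalent generic pairs with
$n$ objects.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:series}, the group $\Sigma(R)/W(\Delta)'$ is abelian and
$G(R)/W(\Delta)'\cong(\ndZ/2\ndZ)^2$. So each admissible $(r,s)$ yields five
inequivalent pairs, with indices $1,2,2,2,4$. For $s=1$ the number of
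objects is $r+1$ times the index. This contributes $1$, $4$, or $5$ pairs,
according as $n$ is odd, $n\equiv2\pmod4$, or $4\mid n$. For $s=r-1$ the
number of objects is $2r-1$ times the index. This contributes $1$, $3$, $1$,
or $0$ pairs in the four cases defining $\lambda(n)$. Since $n>20$, the
condition $r\ge4$ is always satisfied.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:main}]
Finiteness holds by \cite{CH09a} for $n\le2$, and by Thm.~\ref{th:rank2} and
Eq.~\eqref{eq:exact} for $n\ge3$. Let $n>20$. By Thm.~\ref{th:rank2} and
Lemma~\ref{le:generic}, $\delta(n)$ is the number of classes of non-generic
pairs $(R,H)$ with $n$ objects, where $R$ is as in Thm.~\ref{th:CH}. So
$\delta(n)\ge0$.

The sporadic sets give only finitely many pairs altogether, and can be
ignored. If $(R_{r,s},H)$ has $n\le x$ objects, then $r<x$, and
Lemma~\ref{le:series} gives
\begin{equation}\label{eq:index}
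 [W_r:H]=\frac{2r}{r+s}\,n\le2x.
\end{equation}

To (1). The pairs $(R_{r,2},G(R_{r,2}))$ with $r\ge4$ are not generic and
have $(r-1)(r+2)/2$ objects. This proves the lower bound.

For the upper bound put $y=7\log_2(2x)$. Call an integer \textit{smooth} if
its prime divisors are at most $6y$. For each $\eta>0$ the number of smooth
positive integers up to $2x$ is at most
$(2x)^\eta\prod_{p\le6y}(1-p^{-\eta})^{-1}$. Since there are $o(\log x)$
primes $p\le6y$, this number is $x^{o(1)}$.

Let $(R_{r,s},H)$ have $n\le x$ objects. If $r\le3y$, then $n$ is smooth,
because it divides $|\cB(R_{r,s})|$. So assume that $r>3y$. Apply
Lemma~\ref{le:parts} with $2x$ in place of $x$, and put $k=r-m_1$. Then
\[
 2^k\le\prod_{j\ge2}\binom{m_1+\cdots+m_j}{m_j}\le(2x)^7.
\]
Thus $k\le y$ and $m_1>2y$, and so $H$ stabilizes $\Delta_1$. If $N_1$ were
conjugate to $\Alt(\Delta_1)$, then $|P_1|\le2\,m_1!$, and hence
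$[W_r:H]\ge2^{m_1-1}>2x$. Therefore
\[ W(\Delta_1)'\le H\le W(\Delta_1)\times W_k. \]
By Eq.~\eqref{eq:index} we get
\[ n=\frac{r+s}{2r}\binom rk c, \]
where $c\le2x$ divides $2^{k+2}k!$. In particular, $c$ is smooth. Further,
$H$ preserves $\{1,\ldots,s\}$ and is transitive on $\Delta_1$. Hence
$1\le\min(s,r-s)\le k$.

If $k=1$, the pair is generic. If $k=2$, then $r=O(\sqrt x)$, and for each
$r$ there are boundedly many choices of $(s,c)$. If $k\ge3$, then
$\binom r3\le\binom rk\le2x$, so $r=O(x^{1/3})$. In this case there are
$x^{o(1)}$ choices of $(k,s,c)$ for each $r$. Altogether the non-generic
pairs give $O(\sqrt x)$ values of $n$.

To (2). There are at most $x^2$ choices of $(r,s)$. So the upper bound
follows from Eq.~\eqref{eq:index} and Thm.~\ref{th:subgroups}.

For the lower bound let $r$ be maximal with $2^rr!\le x$. Then $r\sim L$.
The diagonal matrices in $G(R_{r,1})$ form a group $(\ndZ/2\ndZ)^{r-1}$,
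which has at least $2^{\lfloor(r-1)^2/4\rfloor}$ subgroups $H$. For large
$x$ the pairs $(R_{r,1},H)$ are not generic, and each has at most $x$
objects. Each $H$ has at most $|\Sigma(R_{r,1})|\le x$ conjugates. Hence
$\delta(n)\ge2^{\lfloor(r-1)^2/4\rfloor}/x^2$ for some $n\le x$.

The last claim follows from (2), since $t_n\sim4^{n-1}/\sqrt{\pi n^3}$.
\end{proof}

Below we use the following observation twice. If $d\ge5$, then $\Alt(d)$
acts trivially on every set with fewer than $d$ elements. Hence in any group
containing $\Alt(d)$, a subgroup of index less than $d$ contains the normal
closure of $\Alt(d)$.

\begin{proof}[Proof of Thm.~\ref{th:explicit}]
We use the data quoted in the Appendix.

To (1). By Eq.~\eqref{eq:N} and the Appendix, a set $R$ of rank $r$ in
Thm.~\ref{th:CH} satisfies $N(R)\ge r+1$, except for two sets with $r=3$ and
$N(R)=2$. Since $N(R)$ divides $n$, we get $r\le n-1$ for all $n\ge3$.
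Equality occurs for $n=3$ by Thm.~\ref{th:rank2}, and for $n\ge4$ with
$R=R_{n-1,1}$. If $r=n-1\ge4$, then $H=G(R)$ and $N(R)=r+1$. So $R$ is
either $R_{r,1}$, or one of the three sporadic sets of rank $5,6,7$ with
$25,46,91$ positive roots, respectively.

To (2). The values for $n\le3$ are those of \cite{CH09a}. By
Eq.~\eqref{eq:N} and the Appendix, the number of sets $R$ with
$N(R)=2,3,\ldots,9$ is $2,0,2,4,3,6,4,4$, respectively. Proper subgroups
contribute to Eq.~\eqref{eq:exact} for $n\le9$ only if $N(R)\in\{2,4\}$.

If $N(R)=2$, then $G(R)\cong\Sym(4)\times\ndZ/2\ndZ$. If $R$ is sporadic
with $N(R)=4$, then $G(R)\cong\Sym(3)\times(\ndZ/2\ndZ)^2$. Such groups are
maximal finite subgroups of $\Aut(\ndZ^3)$, so $\Sigma(R)=G(R)$. In the
first case $a_R(2)=3$, $a_R(3)=1$, and $a_R(4)=2$. In the second case
$a_R(2)=7$. For $R=R_{3,1}$, Lemma~\ref{le:series} gives $a_R(2)=3$. Thus
\begin{gather*}
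 E_{\ge3}(4)=2+2\cdot3=8,\qquad E_{\ge3}(6)=3+2\cdot1=5,\\
 E_{\ge3}(8)=4+2\cdot2+7+3=18.
\end{gather*}
Together with Thm.~\ref{th:rank2} this yields the second table of the
Appendix.

To (3). Let $(R,H)$ be a non-generic pair with $n$ objects, where $R$ is as
in Thm.~\ref{th:CH}. Then $p$ divides $|\cB(R)|$. Since $p\ge19$, $R$ is not
sporadic. So $R=R_{r,s}$ with $p\le2r-1$, and in particular $r\ge10$. If
$2\le s\le r-2$, then $n\ge(r-1)(r+2)/2$. Otherwise $H$ does not contain
$W(\Delta)'$, which is the normal closure of $\Alt(\Delta)$ in $G(R)$. Then
$[G(R):H]\ge r-1$ and $n\ge r^2-1$. In both cases $8n>(2r-1)^2\ge p^2$, a
contradiction.
\end{proof}

\begin{remar}
For $n\ge5$ the root sets attaining the bound in Thm.~\ref{th:explicit}(1)
belong to the restrictions of the Weyl arrangements of type $D_n$ and
$E_6,E_7,E_8$ to one of their hyperplanes, see \cite[Table\,1]{CM} for the
last three.
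\end{remar}

In \cite{CH09a} infinitely many standard Weyl groupoids with two objects
were found, but only finitely many with three. In general the following
holds.

\begin{propo}
There are infinitely many inequivalent finite irreducible connected root
systems with $n$ objects if and only if $n\in\{1,2,4\}$.
\end{propo}

\begin{proof}
The groups $W_r$, where $r\ge2$, have subgroups of index $1$, $2$, and $4$.
Conversely, suppose that there are infinitely many such root systems. Since
$E(n)$ is finite, some irreducible Weyl group of rank $r>\max(n,8)$ has a
subgroup $H$ of index $n$. This Weyl group is of classical type and contains
$\Alt(r)$. Hence $H$ contains the normal closure of $\Alt(r)$, which has
index $2$ or $4$.
\end{proof}

\section{Appendix}

The following two facts are taken from the tables of invariants in
\cite{CH12,CH15} and are not reproved here. They are used only for
Thm.~\ref{th:explicit}. First, if $R$ is sporadic, then no prime divisor of
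$|\cB(R)|$ exceeds $17$. Second, the non-standard sporadic root sets with
$N(R)\le9$ are those listed below. The group $G(R)$ is given by its Coxeter
type.

\medskip
\begin{center}
\begin{tabular}{|c c c r c c|}
\hline
$N(R)$ & rank & $|R_+|$ & $|\cB(R)|$ & $G(R)$ & number of sets\\
\hline
2 & 3 & 13 & 96 & $B_3$ & 2\\
4 & 3 & 13 & 96 & $G_2\times A_1$ & 1\\
5 & 3 & 10 & 60 & $A_2\times A_1$ & 1\\
5 & 3 & 21 & 240 & $B_3$ & 1\\
6 & 4 & 18 & 576 & $B_3\times A_1$ & 1\\
6 & 5 & 25 & 4320 & $A_5$ & 1\\
7 & 3 & 25 & 336 & $B_3$ & 1\\
7 & 4 & 32 & 2688 & $B_4$ & 1\\
7 & 5 & 41 & 26880 & $B_5$ & 1\\
7 & 6 & 46 & 161280 & $D_6$ & 1\\
8 & 3 & 19 & 192 & $G_2\times A_1$ & 2\\
8 & 7 & 91 & 23224320 & $E_7$ & 1\\
9 & 3 & 11 & 72 & $A_1\times A_1\times A_1$ & 1\\
\hline
\end{tabular}
\end{center}
\medskip

The resulting numbers of exceptional Weyl groupoids are as follows.

\medskip
\begin{center}
\begin{tabular}{|l|r r r r r r r r|}
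\hline
$n$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\hline
$E_2(n)$ & 2 & 5 & 24 & 43 & 181 & 398 & 1761 & 4295\\
$E_{\ge3}(n)$ & 2 & 0 & 8 & 4 & 5 & 6 & 18 & 4\\
$E(n)$ & 4 & 5 & 32 & 47 & 186 & 404 & 1779 & 4299\\
at most $n$ objects & 4 & 9 & 41 & 88 & 274 & 678 & 2457 & 6756\\
\hline
\end{tabular}
\end{center}

\end{document}
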